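# Optimal distance to calibration under distribution drift

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how far sequential forecasts of binary outcomes must be from perfect calibration when the outcome probabilities drift. Over $T$ rounds, the optimal distance to calibration is known to be polylogarithmic for a fair coin and of order $\sqrt T$ for arbitrary sequences. With a single change point, it was only known to lie between $T^{1/3}$ and $\sqrt T$.

We determine the rate, up to logarithmic factors, throughout the intermediate range. If the probabilities make $N$ abrupt jumps and otherwise have total variation at most $V$, with $N+V^2\ge1$, the minimax distance to calibration is
$$\widetilde\Theta\Big(\min\big\{\big((N+V^2)\,T\big)^{1/3},\ \sqrt T\big\}\Big).$$
One deterministic, polynomial-time forecaster attains this rate without knowing $N$ or $V$, even when the drift reacts to its forecasts. It combines a drift detector adapted from online conformal prediction with a feedback rule that cancels past residuals. The lower bound holds for independent outcomes. We also show that no forecaster can adapt optimally both in distance to calibration and in the classical $\ell_1$ calibration error.

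## 1 Introduction

Forecasts are calibrated if, among the rounds with forecast $p$, the event occurs with frequency $p$ (Dawid, 1982). Foster and Vohra (1998) showed that approximate calibration is achievable on any outcome sequence. The usual measure of miscalibration is discontinuous, so an arbitrarily small perturbation of the forecasts can change it drastically. Błasiok et al. (2023) therefore proposed the *distance to calibration*: the least amount by which the forecasts must be moved to become exactly calibrated.

Many data streams are neither stationary nor fully adversarial. Their law changes abruptly from time to time and moves gradually in between. This paper asks how small the distance to calibration can be on such streams.

### 1.1 Sequential calibration

In round $t=1,\dots,T$, a forecaster announces $p_t\in[0,1]$ and then observes $Y_t\in\{0,1\}$. The $\ell_1$ calibration error is
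$$\mathsf{ECE}(Y,p)=\sum_{a\in[0,1]}\Big|\sum_{t:\,p_t=a}(Y_t-a)\Big|,$$
and the distance to calibration is
$$\mathsf{CalDist}(Y,p)=\min\Big\{\sum_{t=1}^T|p_t-q_t|:\ q\in[0,1]^T,\ \mathsf{ECE}(Y,q)=0\Big\}.$$

### 1.2 Prior guarantees and their limits

Qiao and Zheng (2024) introduced the sequential problem for $\mathsf{CalDist}$ and proved three results:

- distance $O(\sqrt T)$ is always achievable;
- distance $O(\log^{3/2}T)$ is achievable on a fair coin;
- distance $\Omega(T^{1/3})$ is unavoidable if the coin may change once, at an adaptively chosen time.

Arunachaleswaran et al. (2025) attained $O(\sqrt T)$ with a simple deterministic rule. Ji and Gu (2026) then proved that $\sqrt T$ is optimal in the worst case, using an outcome probability that follows the forecaster's running residual.

These results do not determine the rate under limited drift. To our knowledge, no bound of order $o(\sqrt T)$ was available even for one unknown change point. Recent forecasters do adapt to non-stationarity (Liu et al., 2026; Huang et al., 2026), but they target binned errors such as $\mathsf{ECE}$. Their $\ell_1$ guarantees are of order $\sqrt T$ already on i.i.d. data.

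### 1.3 This paper

Our starting point is the drift detection method that Liang, Ren and Chen (2026) developed for online conformal prediction. They scan all recent windows for an error exceeding the square root of the window length, restart when one appears, and charge each restart to actual drift. We use this idea to resolve the calibration problem above.

**A forecaster that adapts to drift.** We propose DriftCal (Algorithm 2). It attains the rates in the table below, as well as the combined rate when both kinds of drift occur together. It guarantees $O(\sqrt T)$ on every outcome sequence.

| Drift | Best previous upper bound | Minimax rate (up to logarithms) |
|---|---|---|
| $N\ge1$ change points | $\sqrt T$ | $\min\{(NT)^{1/3},\sqrt T\}$ |
| total variation $V\ge1$ | $\sqrt T$ | $\min\{V^{2/3}T^{1/3},\sqrt T\}$ |

**Matching lower bounds.** The rates cannot be improved by more than logarithmic factors, even for independent outcomes and known $N$ and $V$. In particular, the worst-case rate $\sqrt T$ already occurs with $\sqrt T$ change points and total variation $T^{1/4}$. Up to logarithms, neither budget can be reduced.

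**A conflict between calibration measures.** Any forecaster with $\mathsf{ECE}$ of order $\widetilde O(\sqrt T)$ on a fair coin has distance to calibration $\widetilde\Omega(\sqrt T)$ on some stream with at most one change point. A sharper analysis of the existing adaptive forecasters therefore cannot give our rates.

### 1.4 Notation

Let $[T]=\{1,\dots,T\}$. A *window* is a nonempty interval of $[T]$. We write $a\lesssim b$ if $a\le Cb$ for a universal constant $C$. The symbols $\widetilde O,\widetilde\Omega,\widetilde\Theta$ hide powers of $\log T$, and $\log$ is the natural logarithm. The *residual* in round $t$ is $\xi_t=Y_t-p_t$.

## 2 Problem formulation and key metrics

### 2.1 Settings

**Procedure.** The forecast $p_t$ is a function of $Y_1,\dots,Y_{t-1}$ and, possibly, an independent random seed. The environment chooses a mean $\mu_t\in[0,1]$, which may depend on the past. Let $\mathcal F_{t-1}$ contain everything determined before $Y_t$ is drawn, including $p_t$ and $\mu_t$. Then
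$$\mathbb P(Y_t=1\mid\mathcal F_{t-1})=\mu_t .$$
The forecaster never observes $\mu_t$. An environment is *independent* if its means are deterministic, in which case the outcomes are independent.

**Drift over time.** For an integer $N\ge0$ and a real $V\ge0$, let $\mathcal L(N,V)$ be the class of environments for which, almost surely, there is a set $\mathcal J\subseteq[T-1]$ of *jumps* with
$$|\mathcal J|\le N,\qquad \sum_{t\in[T-1]\setminus\mathcal J}|\mu_{t+1}-\mu_t|\le V .$$
Two special cases are of particular interest.

(i) *The change-point setting* is $\mathcal L(N,0)$, where the mean changes at most $N$ times.

(ii) *The smooth drift setting* is $\mathcal L(0,V)$, where the mean has total variation at most $V$.

### 2.2 Key metrics: distance to calibration and smooth calibration error

Let $\mathsf{Lip}$ be the set of 1-Lipschitz functions from $[0,1]$ to $[-1,1]$. The smooth calibration error (Kakade and Foster, 2008) is
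$$\mathsf{smCE}=\sup_{f\in\mathsf{Lip}}\sum_{t=1}^T f(p_t)\,\xi_t .$$

**Fact 2.1.** *The following hold for all outcomes and forecasts.*

*(i) $\mathsf{smCE}\le2\,\mathsf{CalDist}$.*

*(ii) If the forecasts take at most $m$ distinct values, then $\mathsf{CalDist}\lesssim\mathsf{smCE}+m$.*

*(iii) For each $T$, a deterministic polynomial-time forecaster guarantees $\mathsf{CalDist}\le2\sqrt T+2$ on every sequence of at most $T$ outcomes.*

*(iv) If the rounds are split into two parts, $\mathsf{CalDist}$ is at most the sum of its values on the parts.*

Parts (i) and (ii) follow from Theorem 7.3 of Błasiok et al. (2023) and Theorem 2 of Qiao and Zheng (2024). Part (iii) is the algorithm of Arunachaleswaran et al. (2025, Theorem 1) with grid spacing $1/\lceil\sqrt T\rceil$. Part (iv) holds because a concatenation of perfectly calibrated sequences is perfectly calibrated.

We prove upper bounds for $\mathsf{CalDist}$ and lower bounds for $\mathsf{smCE}$. By part (i), each then applies to both measures.

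Our forecaster monitors a quantity with a closed form. Let $\mathsf{Lip}_0\supseteq\mathsf{Lip}$ consist of the 1-Lipschitz functions on $[0,1]$ with $|f(0)|\le1$. Writing $f(p)=f(0)+\int_0^pf'$ gives
$$\Phi_t:=\sup_{f\in\mathsf{Lip}_0}\sum_{l\le t}f(p_l)\xi_l=\Big|\sum_{l\le t}\xi_l\Big|+\int_0^1\Big|\sum_{l\le t}\xi_l\mathbf 1\{u<p_l\}\Big|\,du. \tag{1}$$
Thus $\Phi_t$ bounds the smooth calibration error of the first $t$ rounds, and $\Phi_t\le\Phi_{t-1}+2$.

## 3 Calibrated forecasting under drift

### 3.1 Algorithm

#### 3.1.1 Motivating examples

The two informal calculations below explain the design. They are not used in the proofs.

**A constant mean.** Forecasting $1/2$ on a fair coin leaves a total residual of order $\sqrt T$, which the test function $f\equiv\pm1$ detects. Shifting the forecast by about $1/s$ in the direction of the running residual keeps that residual of order $s$. The test function $1/2-p$ charges $T/s^2$ for the shifts. Balancing the two costs gives $T^{1/3}$. This is the controlled random walk of Qiao and Zheng (2024).

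**A moving mean.** With $k$ stationary segments, this control leaves a residual of order $s$ at each of $k$ levels, for a total of $ks$. If each residual is steered to cancel the earlier ones, the total falls to $\sqrt k\,s$. Balancing against $T/s^2$ gives $(kT)^{1/3}$.

Under gradual drift, summation by parts bounds the total by $Vs$, so $V$ plays the role of $\sqrt k$. To exploit this, we need an accurate estimate of $\mu_t$ that moves little more than $\mu_t$ does.

#### 3.1.2 The proposed procedure: DriftCal

Throughout, $T\ge64$ and $\sigma=\sqrt{2\log T}$.

**Subroutine: tracking the mean.** Algorithm 1 holds a level $m_t$ fixed until some window contradicts it. It then moves to the average outcome on that window.

> **Algorithm 1: Track**
>
> Set $m_1=1/2$ and $\tau=1$. After observing $Y_t$:
>
> 1. Find the largest $j\in[\tau,t]$ with $\big|\sum_{l=j}^t(Y_l-m_t)\big|>4\sigma\sqrt{t-j+1}$.
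> 2. If there is none, set $m_{t+1}=m_t$.
> 3. Otherwise raise an *alarm* with window $[j,t]$. Set $m_{t+1}$ to the average of $Y_j,\dots,Y_t$, and set $\tau=t+1$.

**Full procedure.** DriftCal has three further components.

- *Phases.* Time is divided into phases $k=1,2,\dots$. Phase $k$ ends once the level has travelled more than $k^{-1/2}$ during it.

- *Feedback within a phase.* The forecast is the level plus an offset $h_k(z)$, where the state $z$ accumulates residuals. We take
$$s_k=T^{1/3}k^{-1/6},\qquad \Psi_k(z)=\cosh(z/s_k),\qquad h_k(z)=\Psi_k'(z)=\frac{\sinh(z/s_k)}{s_k}.$$
Since $k\le T$, we have $2\le s_k\le T^{1/3}$.

- *Cancellation across phases.* The initial offset of each phase comes from online gradient ascent over test functions. Let $\mathcal H$ be the Hilbert space of absolutely continuous functions on $[0,1]$ with finite norm $\|f\|^2=f(0)^2+\int_0^1(f')^2$. The function $\phi_a(p)=1+\min\{a,p\}$ satisfies $\langle f,\phi_a\rangle=f(a)$ and $\|\phi_a\|^2\le2$. Let $\Pi$ be the projection onto $\mathcal B=\{f:\|f\|\le\sqrt2\}$, which contains $\mathsf{Lip}_0$. The step sizes are $\eta_k=(kT)^{-1/3}/\log T$.

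Forecasts lie on the grid $\{0,1/G,\dots,1\}$, where $G=\lceil T^{1/3}\rceil$.

> **Algorithm 2: DriftCal**
>
> Set $f_1=0$. For phases $k=1,2,\dots$, with $t_k$ the first round of phase $k$:
>
> 1. Set the anchor $a_k=m_{t_k}$ and $g_k=f_k(a_k)$. Initialize $z$ by solving $h_k(z)=g_k$.
> 2. For $t=t_k,t_k+1,\dots$:
>    - (a) Clip $m_t+h_k(z)$ to $[0,1]$. Round it to the grid, upward if $z\ge0$ and downward otherwise. Announce the result as $p_t$.
>    - (b) Observe $Y_t$, update $z\leftarrow z+\xi_t$, and obtain $m_{t+1}$ from Track.
>    - (c) If $\Phi_t>\sqrt T$, use the forecaster of Fact 2.1(iii) for all remaining rounds.
>    - (d) If $\sum_{l=t_k}^t|m_{l+1}-m_l|>k^{-1/2}$, end the phase.
> 3. Let $R_k$ be the sum of the residuals in phase $k$, and set $f_{k+1}=\Pi(f_k+\eta_kR_k\phi_{a_k})$.

The procedure is deterministic and does not use $N$ or $V$. Each $f_k$ is a combination of fewer than $k$ functions $\phi_a$, and $\Pi$ is a rescaling. A round therefore takes $O(T)$ arithmetic operations.

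### 3.2 Theoretical guarantees

**Theorem 3.1.** *On every outcome sequence, DriftCal satisfies $\mathsf{CalDist}\lesssim\sqrt T$. For all $N,V\ge0$ and every environment in $\mathcal L(N,V)$, it also satisfies*
$$\mathbb E[\mathsf{CalDist}]\lesssim\big((1+N+V^2)\,T\big)^{1/3}\log^{4/3}T+(1+N)\log^2T .$$
*Consequently,*
$$\mathbb E[\mathsf{CalDist}]\lesssim\min\Big\{\big((1+N+V^2)\,T\big)^{1/3}\log^2T,\ \sqrt T\Big\}.$$

The proof is in Appendix A.1. It does not assume independence, so the environment may choose the time and direction of each change after seeing the past forecasts.

The two kinds of drift enter only through $N+V^2$. Up to logarithms, gradual drift of total variation $V$ costs as much as $V^2$ abrupt changes.

### 3.3 Minimax lower bound

**Theorem 3.2.** *Let $1\le Q\le\sqrt T$. For every forecaster, possibly randomized, there is an independent environment with at most $Q$ change points and total variation at most $\sqrt Q$ on which*
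$$\mathbb E[\mathsf{smCE}]\gtrsim(QT)^{1/3}.$$
*Consequently, whenever $N+V^2\ge1$, every forecaster satisfies*
$$\sup_{\mathcal L(N,V)}\mathbb E[\mathsf{CalDist}]\gtrsim\min\Big\{\big((N+V^2)\,T\big)^{1/3},\ \sqrt T\Big\}.$$

The proof is in Appendix A.2. The hard environment precedes each jump with a pulse in the same direction, too faint to be detected. The pulse leaves a residual, and after the jump that residual cannot be cancelled for free.

Theorems 3.1 and 3.2 determine the minimax rate within a factor $O(\log^2T)$.

**The price of adaptation.** On a fair coin, Theorem 3.1 gives $\widetilde O(T^{1/3})$ rather than the polylogarithmic bound available to a forecaster that knows the coin. The next result shows that this loss is necessary. Let $\mathbb E_0$ denote expectation under i.i.d. fair outcomes.

**Proposition 3.1.** *Fix a forecaster and let $U=\sum_{t}\mathbb E_0|p_t-1/2|$. Let $\rho$ be its largest expected smooth calibration error over independent environments with at most one change point and total variation at most $1/4$. Then*
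$$\mathbb E_0[\mathsf{smCE}]\ge U^2/T,\qquad \mathbb E_0[\mathsf{ECE}]\ge U,\qquad \rho\gtrsim\min\{\sqrt T,\ T/U\}.$$

The proof is in Appendix A.3. If $\rho=\widetilde O(T^{1/3})$, then $U=\widetilde\Omega(T^{2/3})$. On a fair coin, such a forecaster has $\mathsf{smCE}$ of order $\widetilde\Omega(T^{1/3})$ and $\mathsf{ECE}$ of order $\widetilde\Omega(T^{2/3})$. Conversely, $\mathbb E_0[\mathsf{ECE}]=\widetilde O(\sqrt T)$ forces $\rho=\widetilde\Omega(\sqrt T)$.

### 3.4 Comparisons with prior art

**Drift detection.** From Liang et al. (2026) we take the window scan, the charging of alarms to drift, and the use of Hölder's inequality to pass from window bounds to cumulative bounds. Their lower bound uses blocks whose hidden parameters are too close to distinguish, and ours uses this device too.

They bound cumulative coverage gaps, with rates $\sqrt{(N+1)T}$ and $\sqrt T+V^{1/3}T^{2/3}$ in our notation. To go below $\sqrt T$ we make two changes:

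- Their procedure re-estimates over geometrically growing rounds after each restart. Track moves once, to the average on the offending window. This ties the total movement of the estimate to the drift, apart from short transients.
- We cancel residuals actively, both within and across phases.

**Distance to calibration.** The trade-off between $s$ and $T/s^2$ is due to Qiao and Zheng (2024). Proposition 3.1 is a version of their early-stopping argument for independent outcomes. The case $Q=\sqrt T$ of Theorem 3.2 recovers the worst-case bound of Ji and Gu (2026), whose adversary also makes it costly to compensate for past residuals by moving the mean. The new content of Theorem 3.2 is its sharp dependence on the amount of drift.

**Adaptive calibration.** Liu et al. (2026) obtain adaptive bounds for $\ell_1$, $\ell_2$ and KL-type calibration errors, and Huang et al. (2026) for multicalibration. By Proposition 3.1, their $\ell_1$ guarantees on i.i.d. data cannot hold together with Theorem 3.1.

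## 4 Additional related work

The worst-case rate of $\mathsf{ECE}$ is a separate problem; see Qiao and Valiant (2021), Dagan et al. (2025), and Dai and Fishelson (2026). Our forecaster deliberately departs from its own estimate of the mean. Haghtalab et al. (2024) study when calibration measures reward such behavior.

Several of our tools are classical. Multiscale residual tests appear in Davies and Kovac (2001). Baby and Wang (2019) use adaptive restarts to forecast sequences of bounded variation with squared error $\widetilde O(V^{2/3}T^{1/3})$, and Lemma A.1 contains a bound of this type. Hyperbolic cosine potentials come from online balancing (Spencer, 1977). Vovk (2007) uses reproducing kernels as calibration tests. Online gradient descent is due to Zinkevich (2003).

## 5 Discussion

We have determined, up to logarithmic factors, the minimax distance to calibration under abrupt drift, gradual drift, and their combination. The rate is the same for independent and reactive environments, and one deterministic forecaster attains it for all drift budgets at once.

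Three questions remain:

- We have not determined the exact logarithmic factors.
- We do not determine the minimax rate for $N=0$ and a known budget $V<1$. Proposition 3.1 shows only that polynomial gains on a fair coin must be paid for under one change point.
- With three or more outcomes, Lipschitz functions on the simplex do not lie in a ball like $\mathcal B$, so the cancellation step needs a new argument.

## A Detailed proofs

### A.1 Proof of Theorem 3.1

#### A.1.1 Additional notation and key lemmas

Let $\nu$ be the first round with $\Phi_\nu>\sqrt T$, or $\nu=T$ if there is none. This is a stopping time. Let $K$ be the index of the phase containing round $\nu$. Let $P_k$ be the set of rounds up to $\nu$ in phase $k$, and put $R_k=\sum_{t\in P_k}\xi_t$.

For the analysis, Track continues until round $T$. Define
$$e_t=\mu_t-m_t,\qquad w_t=p_t-m_t,\qquad \mathsf{Err}=\sum_{t\le T}e_t^2,\qquad \mathsf{Off}=\sum_{t\le\nu}w_t^2 .$$
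The following two lemmas are proved in Appendix A.4.

**Lemma A.1.** *For every environment in $\mathcal L(N,V)$, with probability at least $1-2T^{-2}$,*
$$K\lesssim(1+N)\log T+V^2,\qquad \mathsf{Err}\lesssim(1+N)\log^2T+(1+V)^{2/3}T^{1/3}\log^{2/3}T .$$

**Lemma A.2.** *Consider phase $k$.*

*(i) The state always satisfies $|z|\le s_k\log T$. Hence $\big|\sum_{t\in I}\xi_t\big|\le2s_k\log T$ for every window $I\subseteq P_k$.*

*(ii) If round $t\in P_k$ starts in state $z$, then*
$$\mathbb E\big[\Psi_k(z+\xi_t)-\Psi_k(z)\mid\mathcal F_{t-1}\big]\le-\frac{w_t^2}{8}+\frac{e_t^2}{2}+\frac{3}{s_k^2}.$$

#### A.1.2 Decomposing and bounding the calibration error

Put $\Gamma=(KT)^{1/3}\log T$ and $A=\mathbb E[\Gamma]+\mathbb E[\mathsf{Err}]$, and note that $A\ge T^{1/3}$. We first show that $\mathbb E[\Phi_\nu]\lesssim A$.

For $f\in\mathsf{Lip}_0$, write
$$\sum_{t\le\nu}f(p_t)\xi_t=\underbrace{\sum_{k\le K}f(a_k)R_k}_{\mathcal T_1(f)}+\underbrace{\sum_{k\le K}\sum_{t\in P_k}\big(f(m_t)-f(a_k)\big)\xi_t}_{\mathcal T_2(f)}+\underbrace{\sum_{t\le\nu}\big(f(p_t)-f(m_t)\big)\xi_t}_{\mathcal T_3(f)} .$$
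All suprema over $f$ below range over $\mathsf{Lip}_0$.

**Step 1: bounding $\mathcal T_1$ and the offsets.** Projection onto $\mathcal B$ is nonexpansive, so for $f\in\mathcal B$,
$$\big(f(a_k)-g_k\big)R_k=\langle f-f_k,R_k\phi_{a_k}\rangle\le\frac{\|f-f_k\|^2-\|f-f_{k+1}\|^2}{2\eta_k}+\eta_kR_k^2 .$$
Here $f_{K+1}$ is defined by the same update, using the possibly truncated $R_K$.

The step sizes decrease and $\mathcal B$ has squared diameter 8. We sum over $k$, and use Lemma A.2(i) and $\sum_{k\le K}k^{-2/3}\le3K^{1/3}$. This gives
$$\mathcal T_1(f)-\sum_{k\le K}g_kR_k\le\frac4{\eta_K}+4T^{1/3}\log T\sum_{k\le K}k^{-2/3}\le16\,\Gamma. \tag{2}$$

Let $z_k$ be the initial state of phase $k$. Since $\Psi_k$ is convex and $\Psi_k'(z_k)=g_k$,
$$g_kR_k\le\Psi_k(z_k+R_k)-\Psi_k(z_k).$$
The right side is the sum of the one-round increments of $\Psi_k$ over $P_k$. The event $\{t\le\nu\}$ lies in $\mathcal F_{t-1}$, so we may sum Lemma A.2(ii) over $t\le\nu$. The terms $s_k^{-2}$ add up to at most $T/s_K^2=(KT)^{1/3}$. Hence
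$$\mathbb E\Big[\sum_{k\le K}g_kR_k\Big]+\frac18\,\mathbb E[\mathsf{Off}]\le\frac12\,\mathbb E[\mathsf{Err}]+3\,\mathbb E\big[(KT)^{1/3}\big]\le3A. \tag{3}$$

Taking $f=0$ in (2) shows that $\sum_kg_kR_k\ge-16\Gamma$. Together, (2) and (3) give
$$\mathbb E\Big[\sup_f\mathcal T_1(f)\Big]\le19A,\qquad \mathbb E[\mathsf{Off}]\le152A. \tag{4}$$

**Step 2: bounding $\mathcal T_2$.** Write $P_k=[t_k,t']$. Summation by parts gives
$$\sum_{t\in P_k}\big(f(m_t)-f(a_k)\big)\xi_t=\sum_{l=t_k}^{t'-1}\big(f(m_{l+1})-f(m_l)\big)\sum_{t=l+1}^{t'}\xi_t .$$
The phase did not end before round $t'$, so $\sum_{l=t_k}^{t'-1}|m_{l+1}-m_l|\le k^{-1/2}$. By Lemma A.2(i), the display is at most $2k^{-1/2}s_k\log T=2T^{1/3}k^{-2/3}\log T$. Summing over phases,
$$\sup_f\mathcal T_2(f)\le6\,\Gamma. \tag{5}$$

**Step 3: bounding $\mathcal T_3$.** Let $J_t(u)=\mathbf 1\{u<p_t\}-\mathbf 1\{u<m_t\}$. This function is $\mathcal F_{t-1}$-measurable and satisfies
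$$f(p_t)-f(m_t)=\int_0^1f'J_t,\qquad \int_0^1|J_t|=\int_0^1J_t^2=|w_t| .$$
Since $\xi_t=(Y_t-\mu_t)+(e_t-w_t)$ and $|f'|\le1$,
$$\sup_f\mathcal T_3(f)\le\int_0^1\Big|\sum_{t\le\nu}J_t(u)(Y_t-\mu_t)\Big|\,du+\sum_{t\le\nu}|w_t|\big(|e_t|+|w_t|\big).$$

The last sum is at most $\frac32\mathsf{Off}+\frac12\mathsf{Err}$.

For each $u$, the sum inside the integral is a stopped martingale. Its second moment is at most $\frac14\mathbb E\sum_{t\le\nu}J_t(u)^2$. Applying Cauchy–Schwarz twice, the integral has expectation at most
$$\frac12\Big(\mathbb E\sum_{t\le\nu}|w_t|\Big)^{1/2}\le\frac12\big(T\,\mathbb E[\mathsf{Off}]\big)^{1/4}.$$
By (4) and $T\le A^3$, we conclude that $\mathbb E[\sup_f\mathcal T_3(f)]\lesssim A$.

**Step 4: completing the proof.** Steps 1–3 give $\mathbb E[\Phi_\nu]\lesssim A$. The bounds $K\le T$ and $\mathsf{Err}\le T$ always hold, so the failure event of Lemma A.1 contributes $O(1)$ to $A$. Therefore
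$$\mathbb E[\Phi_\nu]\lesssim\big((1+N+V^2)T\big)^{1/3}\log^{4/3}T+(1+N)\log^2T. \tag{6}$$

The first $\nu$ forecasts take at most $G+1$ values. By Fact 2.1(ii)–(iv),
$$\mathsf{CalDist}\lesssim\Phi_\nu+T^{1/3}+\sqrt T\,\mathbf 1\{\Phi_\nu>\sqrt T\}\lesssim\Phi_\nu+T^{1/3}.$$
Since $\Phi_\nu\le\sqrt T+2$ on every sequence, the first claim follows. The second follows from (6).

For the third claim, let $Q=1+N+V^2$. If $Q\le\sqrt T$, then $1+N\le Q\le(QT)^{1/3}$. Otherwise $(QT)^{1/3}>\sqrt T$, and the first claim suffices. ∎

### A.2 Proof of Theorem 3.2

If $Q<2$, apply Proposition 3.1. When $U\ge T^{2/3}$, the fair coin gives $\rho\ge U^2/T\ge T^{1/3}$. Otherwise $\rho\gtrsim\min\{\sqrt T,T/U\}\ge T^{1/3}$.

From now on assume $Q\ge2$, and put $k=\lfloor Q/2\rfloor\ge Q/4$.

**Step 1: constructing a random sequence of means.** Define
$$b=\big\lfloor(T^2/k)^{1/3}\big\rfloor,\qquad J=\lfloor T/b\rfloor,\qquad \pi=\frac k{4J},\qquad \varepsilon=\frac1{8\sqrt k},\qquad \delta=\frac1{8\sqrt b}.$$
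Since $k\le\sqrt T$, both $b$ and $J$ are at least $k$. Hence $\delta\le\varepsilon$ and $\pi\le1/4$. Also $J\ge T/(2b)$ and $b^{3/2}\sqrt k\le T$, so
$$\varepsilon\pi=\frac{\sqrt k}{32J}\le\frac{b\sqrt k}{16T}\le\frac\delta2. \tag{7}$$

Split the first $Jb$ rounds into $J$ blocks of length $b$, and set $\theta_1=1/2$. We draw $\zeta_1,\dots,\zeta_J\in\{-1,0,1\}$ in order, before play begins.

Call block $j$ *active* if $|\theta_j-1/2|\le1/4$ and fewer than $k$ of $\zeta_1,\dots,\zeta_{j-1}$ are nonzero. In an active block, $\zeta_j$ equals $1$ or $-1$ with probability $\pi/2$ each, and $0$ otherwise. In an inactive block, $\zeta_j=0$. Set
$$\mu_t=\theta_j+\delta\zeta_j\ \ \text{for $t$ in block }j,\qquad \theta_{j+1}=\theta_j+\varepsilon\zeta_j .$$
Any remaining rounds have mean $\theta_{J+1}$. Given $\zeta$, the outcomes are independent.

All the $\theta_j$ and $\mu_t$ lie in $[1/8,7/8]$. Each nonzero $\zeta_j$ causes at most two changes, of total size at most $\delta+(\varepsilon-\delta)=\varepsilon$. So every realization has at most $2k\le Q$ change points and total variation at most $k\varepsilon\le\sqrt Q$.

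The expected number of nonzero $\zeta_i$ is at most $J\pi=k/4$. The sequence $(\theta_j)$ is a martingale with $\mathbb E(\theta_j-1/2)^2\le J\pi\varepsilon^2=1/256$. By the Markov and Chebyshev inequalities, each block is inactive with probability at most $1/4+1/16<1/2$.

**Step 2: choosing a test function.** Let $f(p)=\theta_{J+1}-p$. This function belongs to $\mathsf{Lip}$ for every realization, so
$$\mathbb E[\mathsf{smCE}]\ge\sum_t\mathbb E[f(p_t)\xi_t].$$
A round after the last block contributes $\mathbb E(\theta_{J+1}-p_t)^2\ge0$.

Now let $t$ lie in block $j$, and put $u_t=\theta_j-p_t$. Given $\zeta_1,\dots,\zeta_j$, the later signs are independent of $(p_t,Y_t)$, and $\theta_{J+1}$ has mean $\theta_{j+1}$. Replacing $\theta_{J+1}$ by $\theta_{j+1}$, and then $Y_t$ by $\mu_t$, yields
$$\mathbb E[f(p_t)\xi_t]=\mathbb E\big[(u_t+\varepsilon\zeta_j)(u_t+\delta\zeta_j)\big]. \tag{8}$$

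**Step 3: a lower bound for one round.** Condition on the forecaster's seed, on $\zeta_1,\dots,\zeta_{j-1}$, and on the outcomes before block $j$. If the block is inactive, the product in (8) is $u_t^2\ge0$.

Suppose the block is active. For $i\in\{-1,0,1\}$, let $\mathbb E^{i}$ denote expectation conditioned further on $\zeta_j=i$. Put $r^2=\mathbb E^0[u_t^2]$.

Under the conditioning, $u_t$ is a function of fewer than $b$ outcomes. These are i.i.d. Bernoulli with mean $\theta_j+\delta\zeta_j$, where $\theta_j\in[1/4,3/4]$. The $\chi^2$-divergence of their law under $\zeta_j=\pm1$ from their law under $\zeta_j=0$ is at most
$$\Big(1+\frac{\delta^2}{\theta_j(1-\theta_j)}\Big)^b-1\le e^{1/12}-1\le\frac1{11}.$$
Cauchy–Schwarz gives $|\mathbb E^{\pm1}[u_t]-\mathbb E^0[u_t]|\le r/\sqrt{11}$.

It follows that the conditional mean of $u_t\zeta_j$ has absolute value at most $\pi r/\sqrt{11}$. The conditional mean of $u_t^2$ is at least $(1-\pi)r^2\ge\frac34r^2$, and that of $\zeta_j^2$ equals $\pi$. Using $\varepsilon+\delta\le2\varepsilon$, the conditional mean of the product in (8) is at least
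$$\frac34r^2-\frac{2\varepsilon\pi}{\sqrt{11}}\,r+\varepsilon\delta\pi\ \ge\ \varepsilon\delta\pi-\frac4{33}\varepsilon^2\pi^2\ \ge\ \frac{\varepsilon\delta\pi}2 .$$
The first inequality minimizes over $r$, and the second uses (7).

**Step 4: summing over the horizon.** Each block is active with probability at least $1/2$. Therefore
$$\mathbb E[\mathsf{smCE}]\ge Jb\cdot\frac12\cdot\frac{\varepsilon\delta\pi}2=\frac{\sqrt{kb}}{1024}\ge\frac{(kT)^{1/3}}{1500},$$
where we used $b\ge\frac12(T^2/k)^{1/3}$. Some fixed realization of $\zeta$ attains at least this average. Since $k\ge Q/4$, the first claim follows.

For the second claim, take $Q=\min\{\max\{N,V^2\},\sqrt T\}$. As $N$ is an integer and $N+V^2\ge1$, we have $Q\ge1$. The environment just constructed lies in $\mathcal L(N,0)$ if $N\ge V^2$, and in $\mathcal L(0,V)$ otherwise. Both classes are contained in $\mathcal L(N,V)$. Fact 2.1(i) completes the proof. ∎

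### A.3 Proof of Proposition 3.1

Put $u_t=1/2-p_t$. The test function $1/2-p$ gives
$$\mathbb E_0[\mathsf{smCE}]\ge\sum_t\mathbb E_0[u_t^2]\ge U^2/T .$$
Since $\mathsf{ECE}\ge\sum_t\operatorname{sign}(u_t)\xi_t$, we also have $\mathbb E_0[\mathsf{ECE}]\ge U$.

It remains to bound $\rho$. If $U\ge T/16$, the fair coin already gives $\rho\ge T/256$.

Otherwise let $b=\min\{T,\lfloor(T/(16U))^2\rfloor\}\ge1$, with $b=T$ if $U=0$. There are at least $T/(2b)$ disjoint windows of length $b$. One of them, say $B$, satisfies
$$\sum_{t\in B}\mathbb E_0|u_t|\le\frac{2Ub}T\le\frac{\sqrt b}8 .$$

Let $\zeta$ be a uniform random sign. Use fair outcomes until the end of $B$, and mean $1/2+\zeta/4$ afterwards. Let $\chi\in\{-1,0,1\}$ be the sign of $\sum_{t\in B}(Y_t-1/2)$, and define
$$f(p)=\frac{1+\zeta\chi}2\Big(\frac12+\frac\zeta4-p\Big).$$
Then $f\in\mathsf{Lip}$. We bound $\mathbb E[f(p_t)\xi_t]$ on three ranges of $t$.

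- After $B$, it equals $\mathbb E\big[\frac{1+\zeta\chi}2(\mu_t-p_t)^2\big]\ge0$.
- Up to the end of $B$, the play is independent of $\zeta$, and averaging over $\zeta$ replaces $f(p_t)$ by $\frac12(u_t+\chi/4)$. For $t$ before $B$, the variable $\chi$ is centered and independent of $(p_t,Y_t)$. Such a round contributes $\frac12\mathbb E_0[u_t^2]\ge0$.
- For $t\in B$, write $\xi_t=u_t+(Y_t-1/2)$. The contribution is
$$\tfrac12\mathbb E_0[u_t^2]+\tfrac18\mathbb E_0[\chi u_t]+\tfrac18\mathbb E_0\big[\chi(Y_t-1/2)\big].$$

Khintchine's inequality gives $\mathbb E_0\big|\sum_{t\in B}(Y_t-1/2)\big|\ge\sqrt{b/8}$. Summing over $t$,
$$\mathbb E[\mathsf{smCE}]\ge\frac18\Big(\sqrt{b/8}-\frac{\sqrt b}8\Big)\ge\frac{\sqrt b}{40}\gtrsim\min\{\sqrt T,\ T/U\}.$$
One of the two values of $\zeta$ attains at least this average. ∎

### A.4 Proof of auxiliary lemmas

#### A.4.1 Proof of Lemma A.1

Let $\mathcal E$ be the event that
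$$\Big|\sum_{t\in I}(Y_t-\mu_t)\Big|\le\sigma\sqrt{|I|}\qquad\text{for every window }I .$$
Each summand is a martingale difference lying in a predictable interval of length one. By the Azuma–Hoeffding inequality, each window fails with probability at most $2e^{-2\sigma^2}=2T^{-4}$. Hence $\mathbb P(\mathcal E)\ge1-2T^{-2}$.

The rest of the proof is deterministic on $\mathcal E$. Fix a jump set $\mathcal J$ as in Section 2.1.

**Step 1: charging alarms to drift.** Let $W_1,\dots,W_M$ be the alarm windows. They are disjoint and in increasing order. Let $\ell_n$ be the level after alarm $n$, with $\ell_0=1/2$, and put $D_n=|\ell_n-\ell_{n-1}|\le1$. Let $\bar\mu_n$ be the average of $\mu_t$ over $W_n$.

The alarm rule and the event $\mathcal E$ give
$$D_n>\frac{4\sigma}{\sqrt{|W_n|}},\qquad |\ell_n-\bar\mu_n|\le\frac{\sigma}{\sqrt{|W_n|}}<\frac{D_n}4. \tag{9}$$
For $n\ge2$, put $\Delta_n=|\bar\mu_n-\bar\mu_{n-1}|$. The triangle inequality gives $D_n\le\Delta_n+(D_n+D_{n-1})/4$, that is,
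$$D_n\le\tfrac43\Delta_n+\tfrac13D_{n-1}. \tag{10}$$

Call alarm $n$ *exposed* if $n=1$ or if the range $[\min W_{n-1},\max W_n)$ contains a jump. A jump lies in at most two such ranges, so at most $2N+1$ alarms are exposed.

Draw $i_n$ uniformly from $W_n$ for each $n$. By Jensen's inequality, $\Delta_n$ is at most the mean, over these draws, of $\sum_{i_{n-1}\le t<i_n}|\mu_{t+1}-\mu_t|$. These sums involve disjoint sets of indices, and they contain no jump when $n$ is unexposed. Therefore
$$\sum_{n\text{ unexposed}}\Delta_n\le V. \tag{11}$$

Let $r=\lceil\log_3T\rceil$. Call alarm $n$ *transient* if one of the alarms $n,n-1,\dots,n-r+1$ is exposed, and *regular* otherwise. The number of transient alarms is at most
$$M_0:=(2N+1)r\lesssim(1+N)\log T .$$
For a regular alarm, iterating (10) gives
$$D_n\le\frac43\sum_{i=0}^{r-1}3^{-i}\Delta_{n-i}+\frac1T ,$$
and every index $n-i$ here is unexposed. By (11) and $M\le T$,
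$$\sum_{n\text{ regular}}D_n\le2V+1. \tag{12}$$

**Step 2: counting phases and alarms.** At most $M_0$ of the phases $1,\dots,K-1$ contain a transient alarm. In each of the others, regular alarms move the level by more than $K^{-1/2}$ in total. By (12),
$$K-1\le M_0+(2V+1)\sqrt K\le M_0+\frac K2+\frac{(2V+1)^2}2 .$$
Thus $K\le2M_0+2+(2V+1)^2$, which is the first claim.

By (9), every alarm satisfies $1\le(D_n\sqrt{|W_n|}/\sigma)^{2/3}$. Summing over regular alarms and applying Hölder's inequality with (12) gives
$$M\le M_0+\sigma^{-2/3}(2V+1)^{2/3}T^{1/3}. \tag{13}$$

**Step 3: bounding the squared error.** For a window $I$, let $v(I)$ be the sum of $|\mu_{t+1}-\mu_t|$ over all $t$ with $t,t+1\in I$. Partition $[T]$ from left to right into maximal windows satisfying $v(I)\sqrt{|I|}\le\sigma$. Let $L$ be the number of pieces other than the last.

For such a piece $I$, let $I^+$ be $I$ together with the next round. Maximality gives $v(I^+)\sqrt{2|I|}>\sigma$. The quantity $v(I^+)$ sums the increments with index $t\in I$, so different pieces use different increments. At most $N$ pieces contain a jump. Applying Hölder's inequality to the others, as in (13),
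$$L\le N+\sigma^{-2/3}V^{2/3}(2T)^{1/3}. \tag{14}$$

Cut the pieces again after each alarm. This produces at most $L+M+1$ windows. On each such window $I$, the level is constant and $v(I)\sqrt{|I|}\le\sigma$.

If $|I|>1$, then $I$ without its last round was scanned by Track and raised no alarm. So in all cases
$$\Big|\sum_{t\in I}(Y_t-m_t)\Big|\le4\sigma\sqrt{|I|}+1\le5\sigma\sqrt{|I|}.$$
On $\mathcal E$, the average $\bar e$ of $e_t$ over $I$ therefore satisfies $|\bar e|\le6\sigma/\sqrt{|I|}$. Moreover, $|e_t-\bar e|\le v(I)$ for $t\in I$. Consequently,
$$\sum_{t\in I}e_t^2=|I|\,\bar e^{\,2}+\sum_{t\in I}(e_t-\bar e)^2\le37\sigma^2 .$$
Hence $\mathsf{Err}\le37\sigma^2(L+M+1)$. Substituting (13) and (14) proves the second claim. ∎

#### A.4.2 Proof of Lemma A.2

We drop the subscripts $k$ and $t$. Recall that $2\le s\le T^{1/3}$.

**Proof of (i).** Let $\bar z>0$ solve $h(\bar z)=2$, so that $\bar z\le s\log(4s+1)$. Since $|g_k|\le\|f_k\|\,\|\phi_{a_k}\|\le2$, the initial state satisfies $|z|\le\bar z$.

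If $z\ge\bar z$, then $p=1$ and the state cannot increase. If $z\le-\bar z$, then $p=0$ and the state cannot decrease. Each update has size at most one. By induction, $|z|\le\bar z+1$ throughout the phase.

For $T\ge64$,
$$\bar z+1\le s\Big(\log(5T^{1/3})+\tfrac12\Big)\le s\log T .$$
A sum of residuals over a window in the phase is a difference of two states, which gives the second statement.

**Proof of (ii).** Write $h=h(z)$. By symmetry we may assume $z\ge0$, so that $h\ge0$.

For $|y|\le1$,
$$\Psi''(z+y)\le\frac{e^{1/s}\cosh(z/s)}{s^2}\le\frac{2(1+sh)}{s^2}.$$
Taylor's theorem then gives
$$\Psi(z+\xi)-\Psi(z)\le h\xi+\Big(\frac1{s^2}+\frac hs\Big)\xi^2. \tag{15}$$
The conditional mean of $\xi$ is $\mu-p=e-w$. We distinguish two cases.

- *No clipping: $m+h\le1$.* Here $h\le w\le h+1/G$. Using $\xi^2\le1$, the conditional mean of (15) is at most
$$he-h^2+\frac1{s^2}+\frac hs\le-\frac{h^2}4+\frac{e^2}2+\frac2{s^2}.$$
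We used $he\le(h^2+e^2)/2$ and $h/s\le h^2/4+1/s^2$. Since $h^2\ge w^2/2-G^{-2}$ and $G\ge s$, the claim follows.

- *Clipping: $m+h>1$.* Here $p=1$ and $0\le w=1-m<h$. The conditional means of $-\xi$ and $\xi^2$ both equal $1-\mu=w-e\ge0$. As $s\ge2$, the conditional mean of (15) is at most
$$-\frac h2(1-\mu)+\frac1{s^2}\le-\frac{w(w-e)}2+\frac1{s^2}\le-\frac{w^2}4+\frac{e^2}4+\frac1{s^2}.$$
This also implies the claim. ∎
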